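\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}
\newtheorem{thm}[propo]{Theorem}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Minimax Rates of Estimating\\ Approximate Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
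The approximate differential privacy of a mechanism can be estimated from samples of its output.
Liu and Oh showed that, with $n$ samples over a large alphabet of size $S$, the minimax mean squared error is of order $e^\varepsilon S/(n\ln n)$.
We give a short, self-contained proof of the upper and the lower bound.
Our estimator is a fixed linear combination of plug-in estimates on nested subsamples, and its analysis rests on an exact formula for the plug-in bias.
The lower bound follows from one explicit pair of priors and one shift of contour.
Neither proof sorts symbols into regimes, and neither uses tail bounds, best polynomial approximation, or moment matching.
All constants are uniform in $\varepsilon$, and the argument gives the rate $1\wedge e^\varepsilon S/(n\ln S)$ for every sample size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A mechanism that claims to be differentially private may fail to be so, through a flaw in its analysis or in its code.
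An auditor who can only run the mechanism has to judge the claim from samples.
Liu and Oh \cite{LO19} determined how accurately this can be done, and found that the best estimator does as well with $n$ samples as the plug-in estimator does with $n\ln n$.
Their proof is long and relies on substantial results from approximation theory.
We show that the theorem follows from a few direct computations.

\bigskip\noindent{\bf Problem formulation.}
Let $P=[p_1,\ldots,p_S]$ and $Q=[q_1,\ldots,q_S]$ be the output distributions of a mechanism on two neighboring databases, and fix $\varepsilon\ge0$.
The smallest $\delta$ such that $P(E)\le e^\varepsilon Q(E)+\delta$ for every event $E$ is
\[
 d_\varepsilon(P\|Q)\;\triangleq\;\sum_{i=1}^S[p_i-e^\varepsilon q_i]^+\;\in\;[0,1]\;.
\]
As in \cite{LO19}, we may draw $\Poi(n)$ samples from each unknown distribution, so the symbol counts are independent Poisson variables.
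The minimax risks with both distributions unknown and with $P$ known are, respectively,
\[
 \cR^*\triangleq\inf_{\hd}\sup_{P,Q}\E\big[(\hd-d_\varepsilon(P\|Q))^2\big]\;,\qquad
 \cR(P)\triangleq\inf_{\hd}\sup_{Q}\E\big[(\hd-d_\varepsilon(P\|Q))^2\big]\;.
\]
Estimators may be randomized.
One that knows $P$ can simulate samples from it, so $\cR(P)\le\cR^*$.
A Poisson sample can be thinned, so both risks are non-increasing in $n$.

The main result of \cite{LO19} (Theorem~7 and Corollary~6 of the arXiv version) concerns the range $\ln n\le C\ln S$.
There the risk $O(e^\varepsilon S/(n\ln n))$ is attained without knowledge of $P$, $Q$ or $S$.
If also $n\ge c\,e^\varepsilon S/\ln S$, this rate cannot be improved, even when $P$ is known.

\bigskip\noindent{\bf Contributions.}
We prove both statements in their full range (Corollaries~\ref{coro:ub} and~\ref{coro:lb}).
The upper bound is attained by a new, simpler estimator; we do not reanalyze the algorithms of \cite{LO19}.
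The same proofs recover the bounds for each fixed $P$ in \cite[Theorems~3 and~5]{LO19}.
They also show that
\begin{equation}
 \label{eq:rate}
 \sup_{P}\cR(P)\;\asymp\;\cR^*\;\asymp\;1\wedge\frac{e^\varepsilon S}{n\ln S}
 \qquad\text{for all } S\ge2,\ n>0,\ \varepsilon\ge0\;.
\end{equation}

For the upper bound, we sample $P$ and $Q$ at rates in the ratio $1:e^\varepsilon$.
The bias of the plug-in estimator, as a function of the sample size, is then a positive mixture of decaying exponentials.
One set of weights, read off the Fej\'er kernel, damps all of these exponentials at once.
This replaces the four regimes of \cite{LO19}, the bounds on misclassifying a symbol, the bivariate approximations, and the moment estimates for unbiased estimators of polynomials.

For the lower bound, we perturb each coordinate of $Q$ by a variable with density proportional to $(\sin z/z)^4(1\pm\cos5z)$.
The divergence has a kink and detects the sign.
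The likelihood is analytic in $z$ and barely does.
This replaces two moment-matching constructions, the lower bounds on approximation error behind them, two lemmas on Poisson mixtures, and the reduction to approximate probability vectors.

\bigskip\noindent{\bf Related work.}
The proof in \cite{LO19} adapts that of Jiao, Han and Weissman \cite{JHW18} for the $\ell_1$ distance, which is the case $\varepsilon=0$.
These are the two closest works.
They follow Valiant and Valiant \cite{VV11} and use the polynomial method of \cite{CL11,JVHW15,WY16}.
General estimators were later built from piecewise polynomial approximation \cite{HO19} and, for several distributions, from Bessel smoothing \cite{HL20}.

Combining estimates at several sample sizes is the idea of the generalized jackknife \cite{SGO71}.
Jiao and Han \cite{JH17} show that at fixed order, with bounded weights, it does not reach the minimax rate for entropy.
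Extrapolation of this kind has recently been studied for the Fr\'echet inception distance \cite{CLTZ26}.
Chebyshev weights over bandwidths are used in \cite{NXH19} to estimate the Bayes error of smooth densities, and \cite{HO20} emulates the plug-in estimator at a larger sample size by polynomial approximation.
Nearest in spirit to our estimator is the streaming entropy estimator of \cite{Str26}, which extrapolates discovery probabilities from equally spaced prefixes by Chebyshev approximation.
The mixture of exponentials in Proposition~\ref{prop:plugin} is known in queueing theory as the law of the M/M/1 busy period \cite{AW88}, and a related Catalan series for equal Poisson means appears in \cite{Mom26}.
We have not seen this mixture used to estimate a divergence.

Our lower bound uses the method of two fuzzy hypotheses \cite{Tsy09} and, as in \cite{LO19}, puts the spare mass on the least likely symbol.
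Oscillating perturbations of a heavy-tailed density are standard in deconvolution \cite{Fan91}, and complex analysis is used to bound distances between mixtures in \cite{PSW17,PW19}.
The classical Fourier formula for $|z|$ in Lemma~\ref{lem:prior} was used to simplify closeness testing in \cite{CS22}.

\bigskip\noindent{\bf Notations.}
We write $\cM_S$ for the probability simplex on $S\ge2$ symbols, $\wedge$ and $\vee$ for minimum and maximum, $[x]^+=x\vee0$, and $\ii=\sqrt{-1}$.
The symbols $\gtrsim$ and $\asymp$ hide universal constants unless stated otherwise.
For $L>0$, let
\begin{equation}
 \label{eq:Delta}
 \Delta_L(P)\;\triangleq\;\sum_{i=1}^S\Big(p_i\wedge\sqrt{\frac{e^\varepsilon p_i}{nL}}\Big)\;\le\;\sqrt{\frac{e^\varepsilon S}{nL}}\;,
\end{equation}
where the inequality is Cauchy--Schwarz.

\section{Estimating the privacy guarantee by extrapolation}
\label{sec:main}

We first describe the plug-in estimator, since ours is built from it.
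We then state the upper and lower bounds.

\subsection{Bias and variance of the plug-in estimator}

Draw $\Poi(t)$ samples from $P$ and $\Poi(e^\varepsilon t)$ samples from $Q$, and let $X_i$ and $Y_i$ be the counts of symbol $i$.
The plug-in estimate of $d_\varepsilon(P\|Q)$ is then $t^{-1}\sum_i[X_i-Y_i]^+$.
The following result, with $a=p_i$ and $b=e^\varepsilon q_i$, describes one term of this sum.
It is proved in Section~\ref{sec:proof_plugin}.

\begin{propo}
\label{prop:plugin}
For $a,b\ge0$ and $\lambda>0$, define
\[
 \rho_{a,b}(\lambda)\;\triangleq\;\frac{\sqrt{[\,4a\lambda-(\lambda+a-b)^2\,]^+}}{2\pi\lambda}\;\le\;\frac1\pi\sqrt{\frac a\lambda}\;.
\]
Then $\int_0^\infty\rho_{a,b}(\lambda)\,d\lambda\le a$.
For every $t>0$ and independent $X\sim\Poi(ta)$, $Y\sim\Poi(tb)$,
\begin{align}
 \frac1t\,\E\big[[X-Y]^+\big]-[a-b]^+&\;=\;\int_0^\infty e^{-t\lambda}\rho_{a,b}(\lambda)\,d\lambda\;,\label{eq:bias}\\
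 \Var\Big(\frac1t[X-Y]^+\Big)&\;\le\;\frac{2a}{t}\;.\label{eq:var}
\end{align}
\end{propo}

\subsection{An extrapolated estimator for $d_\varepsilon(P\|Q)$}

Suppose we combine the plug-in estimates at $t=m,2m,\ldots,Km$ with weights $w_j$ that sum to one.
The exponential in \eqref{eq:bias} is then replaced by the polynomial $\sum_jw_jx^j$ at $x=e^{-m\lambda}$.
We want this polynomial to fall quickly as $x$ moves below one.
Let $U_k$ be the Chebyshev polynomials of the second kind, so that $U_{K-1}(\cos\theta)=\sin(K\theta)/\sin\theta$, and set
\begin{equation}
 \label{eq:weights}
 \Phi_K(x)\;\triangleq\;\frac{x\,U_{K-1}(\sqrt x)^2}{K^2}\;=\;\sum_{j=1}^Kw_jx^j\;.
\end{equation}
This is a polynomial because $U_{K-1}$ is even or odd.

\begin{algorithm}[h]
\caption{Extrapolated plug-in estimator}
\label{algo}
\begin{algorithmic}
\STATE {\bf Input:} $\varepsilon\ge0$, budget $n>0$, integer $K\ge1$, sample access to $P$ and $Q$
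\STATE $m\gets n/(e^\varepsilon K)$
\FOR{$j=1$ \TO $K$}
\STATE Draw $\Poi(m)$ more samples from $P$ and $\Poi(e^\varepsilon m)$ more samples from $Q$
\STATE $T_j\gets\frac1{jm}\sum_i[X_i-Y_i]^+$, where $X_i$ and $Y_i$ count all samples drawn so far
\ENDFOR
\STATE {\bf Output:} $\hd_K\gets0\vee\big(1\wedge\sum_{j=1}^Kw_jT_j\big)$, with $w_j$ from \eqref{eq:weights}
\end{algorithmic}
\end{algorithm}

For example, $K=3$ gives $(T_1-8T_2+16T_3)/9$ before clipping.
In total, Algorithm~\ref{algo} uses $\Poi(n)$ samples from $Q$ and only $\Poi(e^{-\varepsilon}n)$ from $P$.
Unseen symbols contribute nothing, so it does not need to know $S$.

\subsection{Minimax upper bound}

\begin{thm}
\label{thm:ub}
For all $\varepsilon\ge0$, $n>0$, $K\ge1$ and $P,Q\in\cM_S$, Algorithm~\ref{algo} satisfies
\begin{equation}
 \label{eq:ub}
 \E\big[(\hd_K-d_\varepsilon(P\|Q))^2\big]\;\le\;2\,\Delta_K(P)^2+\frac{2\cdot36^{K-1}\,e^\varepsilon}{K^3\,n}\;.
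\end{equation}
\end{thm}

The proof is in Section~\ref{sec:proof_ub}.
Since $36<e^4$, the bound \eqref{eq:Delta} shows that the right-hand side is at most $4e^\varepsilon S/(nK)$ whenever $K-1\le\frac14\ln S$.
This gives the upper bound of the main theorem.

\begin{coro}
\label{coro:ub}
If $0<\ln n\le C\ln S$ and $K=\lceil(\ln n)/(4C)\rceil$, then
\[
 \sup_{P,Q\in\cM_S}\E\big[(\hd_K-d_\varepsilon(P\|Q))^2\big]\;\le\;16\,C\,\frac{e^\varepsilon S}{n\ln n}\;.
\]
With $K=\lceil(\ln S)/4\rceil$, the left-hand side is at most $1\wedge16\,e^\varepsilon S/(n\ln S)$ for every $n>0$.
\end{coro}

The first choice of $K$ also recovers \cite[Theorem~3]{LO19}, without knowledge of $P$.
That theorem assumes $n^{1/C}\le e^{-\varepsilon}\sqrt{n\ln n}\,\Delta_{\ln n}(P)$.
As $36^{K-1}\le n^{2/C}$, the second term of \eqref{eq:ub} is then at most $8C\Delta_{\ln n}(P)^2$.
The first is at most $(2\vee8C)\Delta_{\ln n}(P)^2$.

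\subsection{Matching lower bound}

\begin{thm}
\label{thm:lb}
There is a universal constant $C_0$ such that, for all $\varepsilon\ge0$, $n>0$, $P\in\cM_S$ and $L\ge\ln S$ with $\Delta_L(P)\ge C_0\sqrt{e^\varepsilon L/n}$,
\[
 \cR(P)\;\gtrsim\;\Delta_L(P)^2\;.
\]
\end{thm}

The proof is in Section~\ref{sec:proof_lb}.
To recover \cite[Theorem~5]{LO19}, suppose $\ln n\ge C\ln S$, where we may assume $C\le1$, and take $L=(\ln n)/C$.
Then $\Delta_L\ge\sqrt C\,\Delta_{\ln n}$, so $\cR(P)\gtrsim C\Delta_{\ln n}(P)^2$ as soon as $\Delta_{\ln n}(P)\ge(C_0/C)\sqrt{e^\varepsilon(\ln n)/n}$.
Taking $P$ uniform leads to the lower bound of the main theorem, as we check in Section~\ref{sec:proof_coro}.

\begin{coro}
\label{coro:lb}
For all $\varepsilon\ge0$, $n>0$ and $S\ge2$,
\[
 \cR^*\;\ge\;\sup_{P\in\cM_S}\cR(P)\;\gtrsim\;1\wedge\frac{e^\varepsilon S}{n\ln S}\;.
\]
In particular, if $n\ge2$ and $n\ge c\,e^\varepsilon S/\ln S$, then $\sup_P\cR(P)\gtrsim e^\varepsilon S/(n\ln n)$, with a constant that depends only on $c>0$.
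\end{coro}

Corollaries~\ref{coro:ub} and~\ref{coro:lb} together give \eqref{eq:rate}.

\section{Proof}
\label{sec:proof}

\subsection{Auxiliary lemmas}

The first lemma is for the upper bound, and the other two are for the lower bound.

\begin{lemma}
\label{lem:weights}
The weights in \eqref{eq:weights} satisfy $\sum_jw_j=1$ and $\sum_j|w_j|\le6^{K-1}/K^2$.
For all $s>0$,
\[
 0\;\le\;\Phi_K(e^{-s})\;\le\;1\wedge\frac1{K^2s}\;.
\]
\end{lemma}

\begin{proof}
The weights sum to one because $U_{K-1}(1)=K$.
From $U_0=1$, $U_1=2x$ and $U_{k+1}=2xU_k-U_{k-1}$, the absolute values of the coefficients of $U_k$ sum to at most $(1+\sqrt2)^k$.
The second claim follows, as $(1+\sqrt2)^2<6$.
If $e^{-s}=\cos^2\theta$, then
\[
 \Phi_K(e^{-s})\;=\;\cos^2\theta\,\Big(\frac{\sin K\theta}{K\sin\theta}\Big)^2\;\le\;1\wedge\frac{\cot^2\theta}{K^2}\;,
\]
and $\cot^2\theta=1/(e^s-1)\le1/s$.
\end{proof}

\begin{lemma}
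\label{lem:prior}
Let $g(z)=\frac3{2\pi}(\sin z/z)^4$ and $g_\pm(z)=g(z)(1\pm\cos5z)$.
Then $g_+$ and $g_-$ are even probability densities on $\reals$ with second moment at most one.
The numbers $\kappa_\pm=\int[-z]^+g_\pm(z)\,dz$ satisfy $\kappa\triangleq\kappa_--\kappa_+\in(0,1]$.
\end{lemma}

\begin{proof}
The function $(\sin z/z)^4$ is the characteristic function of a sum of four independent uniform variables on $[-1,1]$.
The density of this sum equals $1/3$ at zero.
By Fourier inversion, $\hat g(\omega)=\int g(z)\cos(\omega z)\,dz$ is three times that density.
So $\hat g(0)=1$, and $\hat g$ is positive on $(-4,4)$ and zero elsewhere.
For $\omega\ge0$ it follows that $\hat g_\pm(\omega)=\hat g(\omega)\pm\frac12\hat g(\omega-5)$.
This equals $\hat g(\omega)$ near zero, so $g_\pm$ have the same mass and second moment as $g$, namely $1$ and $\frac3{2\pi}\int z^{-2}\sin^4z\,dz=\frac34$.
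In particular $0\le\kappa_\pm\le1$.
Finally, $\kappa_\pm=\frac12\int|z|g_\pm(z)\,dz$ and $|z|=\frac2\pi\int_0^\infty(1-\cos\omega z)\,\omega^{-2}d\omega$, which give
\[
 \kappa\;=\;\frac1\pi\int_0^\infty\frac{\hat g(\omega-5)}{\omega^2}\,d\omega\;>\;0\;.\qedhere
\]
\end{proof}

\begin{lemma}[Le Cam]
\label{lem:lecam}
Let $M_+$ and $M_-$ be laws of the data with $\TV(M_+,M_-)\le1/2$, and let $\theta_+,\theta_-\in\reals$.
Then every statistic $\hd$ satisfies $\max_\pm\E_{M_\pm}|\hd-\theta_\pm|\ge|\theta_+-\theta_-|/4$.
\end{lemma}

\begin{proof}
Integrate $|\hd-\theta_+|+|\hd-\theta_-|\ge|\theta_+-\theta_-|$ against $M_+\wedge M_-$, which has mass at least $1/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:plugin}}
\label{sec:proof_plugin}

Let $D=X-Y$ and $H(t)=\E[[D]^+]$.
For $f$ of polynomial growth, the Poisson series gives
\[
 \E[Xf(X)]=ta\,\E[f(X+1)]\;,\qquad\frac d{dt}\E[f(X)]=a\,\E[f(X+1)-f(X)]\;,
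\]
and likewise for $Y$.

\medskip\noindent{\bf Bias.}
The two identities yield
\begin{align*}
 H(t)&=\E[(X-Y)\,\ind(D\ge0)]=ta\,\prob(D\ge-1)-tb\,\prob(D\ge1)\;,\\
 H'(t)&=a\,\prob(D\ge0)-b\,\prob(D\ge1)\;.
\end{align*}
Hence $H(t)-tH'(t)=ta\,\prob(D=-1)$, and
\begin{align*}
 -\frac d{dt}\frac{H(t)}t\;=\;\frac at\,\prob(D=-1)
 &\;=\;e^{-t(a+b)}\sum_{k\ge0}\frac{(ab)^{k+1}t^{2k}}{k!\,(k+1)!}\\
 &\;=\;\frac1{2\pi}\int_\reals e^{-t(a+b-u)}\sqrt{[4ab-u^2]^+}\,du\;.
\end{align*}
To check the last step, expand $e^{tu}$.
The odd moments of the semicircle vanish, and the even ones are the beta integrals
$\frac1{2\pi}\int u^{2k}\sqrt{[4ab-u^2]^+}\,du=(ab)^{k+1}\frac{(2k)!}{k!\,(k+1)!}$.

Substitute $\lambda=a+b-u$, which is non-negative when $u^2\le4ab$.
Since $4ab-u^2=4a\lambda-(\lambda+a-b)^2$, we obtain
\[
 -\frac d{dt}\frac{H(t)}t\;=\;\int_0^\infty\lambda e^{-t\lambda}\rho_{a,b}(\lambda)\,d\lambda\;.
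\]
As $t\to\infty$ we have $H(t)/t\to[a-b]^+$, because $D/t$ has mean $a-b$ and variance $(a+b)/t$.
Integrating from $t$ to $\infty$ proves \eqref{eq:bias}.
The left-hand side of \eqref{eq:bias} is at most $\E[X]/t=a$, and letting $t\downarrow0$ gives $\int\rho_{a,b}\le a$.

\medskip\noindent{\bf Variance.}
Write $([D]^+)^2=(X-Y)[D]^+$ and apply the first identity again:
\begin{align*}
 \E\big[([D]^+)^2\big]&=ta\,\E\big[[D+1]^+\big]-tb\,\E\big[[D-1]^+\big]\\
 &=t(a-b)H(t)+ta\,\prob(D\ge0)+tb\,\prob(D\ge1)\;.
\end{align*}
The first term is at most $H(t)^2$, since $t(a-b)=\E[D]\le H(t)$.
The second is at most $ta$.
The third equals $\E[Y\,\ind(Y\le X)]\le\E[X]=ta$.
This proves \eqref{eq:var}.\qed

\subsection{Proof of Theorem~\ref{thm:ub}}
\label{sec:proof_ub}

Clipping to $[0,1]$ cannot increase the error, so it is enough to consider $T=\sum_jw_jT_j$.
By \eqref{eq:bias} at $t=jm$, and because the weights sum to one,
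\[
 \E[T]-d_\varepsilon(P\|Q)\;=\;\sum_{i=1}^S\int_0^\infty\Phi_K(e^{-m\lambda})\,\rho_{p_i,e^\varepsilon q_i}(\lambda)\,d\lambda\;.
\]
By Lemma~\ref{lem:weights} and Proposition~\ref{prop:plugin}, the $i$-th integral lies in $[0,p_i]$ and is also at most
\[
 \frac{\sqrt{p_i}}\pi\int_0^\infty\Big(1\wedge\frac1{K^2m\lambda}\Big)\frac{d\lambda}{\sqrt\lambda}
 \;=\;\frac4\pi\sqrt{\frac{p_i}{K^2m}}\;=\;\frac4\pi\sqrt{\frac{e^\varepsilon p_i}{nK}}\;.
\]
So the squared bias is at most $(4/\pi)^2\Delta_K(P)^2\le2\Delta_K(P)^2$.

Counts of different symbols are independent, so \eqref{eq:var} gives $\Var(T_j)\le2/m$.
The triangle inequality for standard deviations and Lemma~\ref{lem:weights} give
\[
 \Var(T)\;\le\;\Big(\sum_j|w_j|\Big)^2\,\frac2m\;\le\;\frac{2\cdot36^{K-1}\,e^\varepsilon}{K^3\,n}\;.
\]
Adding the two bounds proves \eqref{eq:ub}.\qed

\subsection{Proof of Theorem~\ref{thm:lb}}
\label{sec:proof_lb}

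With $\kappa$ from Lemma~\ref{lem:prior}, set $\gamma=\kappa/16$ and $C_0=96/\kappa$.
Write $\Delta=\Delta_L(P)$.
Since $\Delta\le1$, the hypothesis implies $L\le n$.
Also $L\ge\ln2>2/3$.
By sufficiency and Jensen's inequality, we need only consider estimators that are functions of the histogram of the samples from $Q$.

\medskip\noindent{\bf The two priors.}
Relabel the symbols so that $p_S=\min_jp_j$.
For $j<S$, let
\[
 r_j=e^{-\varepsilon}p_j\;,\qquad s_j=\frac\gamma{\sqrt{1\vee nLr_j}}\;,
\]
and let $r_S=1-\sum_{j<S}r_j\ge p_S$.
For $z\in\reals^{S-1}$, define $\tq_S=r_S$ and
\[
 \tq_j\;=\;\frac{r_j}2\big(1+(1+s_jz_j)^2\big)\;=\;r_j(1+\xi_j)\;,\qquad\xi_j=s_jz_j+\tfrac12s_j^2z_j^2\qquad(j<S)\;.
\]
Put $W=\sum_{j\le S}\tq_j$ and $q_j=\tq_j/W$.
Then $Q(z)=[q_1,\ldots,q_S]\in\cM_S$ for every $z$.
The two priors are the laws of $Q(Z)$ when the $Z_j$ are i.i.d.\ with density $g_+$, or i.i.d.\ with density $g_-$.
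Let $\E_\pm$ denote the corresponding expectations and $M_\pm$ the marginal laws of the histogram.

\medskip\noindent{\bf Separation.}
In this step all sums run over $j<S$.
Note that $p_js_j$ is $\gamma$ times the $j$-th term of $\Delta$, and that the omitted term $j=S$ is the smallest.
Together with the hypothesis, this gives
\[
 \chi\triangleq\sum_jp_js_j\;\ge\;\frac{\gamma\Delta}2\;,\qquad
 \sigma\triangleq\Big(\sum_jp_j^2s_j^2\Big)^{1/2}\;\le\;\gamma\sqrt{\frac{e^\varepsilon}{nL}}\;\le\;\frac{\gamma\Delta}{C_0L}\;\le\;\frac{3\chi}{C_0}\;.
\]
At the unnormalized vector $\tq$, the formula for $d_\varepsilon$ gives $\sum_jp_j[-\xi_j]^+$, since symbol $S$ contributes zero.
Normalizing moves $\tq$ by $|W-1|$ in $\ell_1$, so it changes this value by at most $e^\varepsilon|W-1|=|\sum_jp_j\xi_j|$.
Therefore
\[
 \Big|\,d_\varepsilon(P\|Q(z))-\sum_jp_js_j[-z_j]^+\Big|\;\le\;\Big|\sum_jp_js_jz_j\Big|+\sum_jp_js_j^2z_j^2\;.
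\]
By Lemma~\ref{lem:prior}, the right-hand side has mean at most $\sigma+\gamma\chi$ under either prior.
The sum $\sum_jp_js_j[-Z_j]^+$ has mean $\kappa_\pm\chi$ and standard deviation at most $\sigma$.
Hence
\begin{equation}
 \label{eq:sep}
 \E_\pm\big|d_\varepsilon(P\|Q(Z))-\kappa_\pm\chi\big|\;\le\;2\sigma+\gamma\chi\;\le\;\frac{\kappa\chi}8\;.
\end{equation}

\medskip\noindent{\bf Total variation.}
Fix a set $E$ of histograms.
Its probability under $Q(z)$ is
\[
 F(z)\;=\;e^{-n}\sum_{N\in E}\ \prod_{j=1}^S\frac{(nq_j)^{N_j}}{N_j!}\;.
\]
The right-hand side is an entire function of $(q_1,\ldots,q_S)\in\mathbb C^S$, of modulus at most $\exp(n\sum_j|q_j|-n)$.

Fix $k<S$.
Keep the other coordinates of $z$ real, and let $z_k$ range over the strip $0\le\im z_k\le y$, where $y=4L>1$.
Put $u=\sqrt{r_k/2}\,(1+s_kz_k)$ and $v=\im u$.
Then
\[
 W=B+u^2\;,\qquad B=\frac{r_k}2+\sum_{j\ne k}\tq_j\;\ge\;\frac12\;,\qquad
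 v^2\;\le\;\frac{\gamma^2y^2}{2nL}\;\le\;\frac L{8n}\;\le\;\frac18\;.
\]
So $\re W\ge B-v^2\ge1/4$, and $F$ is analytic in $z_k$ on the strip.
Moreover,
\[
 \sum_{j=1}^S|q_j|\;\le\;\frac{B+|u|^2}{|W|}\;=\;\frac{\re W+2v^2}{|W|}\;\le\;1+8v^2\;\le\;1+\frac Ln\;,
\]
so $|F|\le e^L$ there.

The function $g$ is entire and decays like $|\re z_k|^{-4}$ in the strip.
On the upper edge,
\[
 \int_\reals|g(x+\ii y)|\,dx\;\le\;\frac3{2\pi}\int_\reals\frac{e^{4y}}{(x^2+y^2)^2}\,dx\;\le\;e^{4y}\;.
\]
Since $F$ and $g$ are real on the real line, moving the contour to the upper edge gives
\[
 \Big|\int_\reals F\,(g_+-g_-)\,dz_k\Big|\;\le\;2\,\Big|\int_\reals F\,g(z_k)\,e^{5\ii z_k}\,dz_k\Big|\;\le\;2\,e^{L}e^{4y}e^{-5y}\;=\;2e^{-3L}\;.
\]
This holds for all real values of the other coordinates.
Changing the densities from $g_+$ to $g_-$ one coordinate at a time, we get $|M_+(E)-M_-(E)|\le2Se^{-3L}\le2/S^2$.
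Thus $\TV(M_+,M_-)\le1/2$.

\medskip\noindent{\bf The risk bound.}
Apply Lemma~\ref{lem:lecam} with $\theta_\pm=\kappa_\pm\chi$, and then \eqref{eq:sep}.
Every estimator satisfies
\[
 \max_\pm\,\E_\pm\big|\hd-d_\varepsilon(P\|Q(Z))\big|\;\ge\;\frac{\kappa\chi}4-\frac{\kappa\chi}8\;\ge\;\frac{\kappa\gamma}{16}\,\Delta\;.
\]
By Jensen's inequality, $\cR(P)\ge(\kappa\gamma/16)^2\Delta^2$.\qed

\subsection{Proof of Corollary~\ref{coro:lb}}
\label{sec:proof_coro}

The risk is non-increasing in $n$, so for the first claim we may assume $n\ge e^\varepsilon S/\ln S$.
Take $P$ uniform and $L=\ln S$.
Then $\Delta_L(P)^2=e^\varepsilon S/(n\ln S)$, and Theorem~\ref{thm:lb} applies whenever $\sqrt S\ge C_0\ln S$.

For the finitely many remaining $S$, it is enough to prove the parametric bound $e^\varepsilon/n$.
Let $P=[1,0,\ldots,0]$ and $h=\frac14\sqrt{e^\varepsilon/n}\le\frac14$.
Let $Q_-$ and $Q_+$ give the first symbol mass $e^{-\varepsilon}/2$ and $e^{-\varepsilon}(1/2+h)$, respectively, and give the rest to the second symbol.
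The two values of $d_\varepsilon$ differ by $h$.
The Kullback--Leibler divergence between the two laws of the data is
\[
 n\,D_{\rm KL}(Q_+\|Q_-)\;\le\;n\,\chi^2(Q_+\|Q_-)\;\le\;4ne^{-\varepsilon}h^2\;=\;\tfrac14\;.
\]
Pinsker's inequality, $\TV\le\sqrt{D_{\rm KL}/2}$, and Lemma~\ref{lem:lecam} give $\cR(P)\ge(h/4)^2=e^\varepsilon/(256n)$.

For the second claim, $n\ge c\,e^\varepsilon S/\ln S$ implies $1\wedge\frac{e^\varepsilon S}{n\ln S}\ge(1\wedge c)\frac{e^\varepsilon S}{n\ln S}$.
It also implies $n\ge c\sqrt S$.
So $\ln S\le2\ln(n/c)$, which for $n\ge2$ is at most $\ln n$ times a constant depending on $c$.\qed

\section{Conclusion}

The logarithmic gain over the plug-in estimator can be obtained from the plug-in estimator itself, by evaluating it at logarithmically many sample sizes and extrapolating with fixed weights.
A single pair of priors, rescaled symbol by symbol, shows that no further gain is possible.
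We have not optimized the constants, and we make no claim about how Algorithm~\ref{algo} compares with the estimator of \cite{LO19} at small sample sizes.

The upper bound used two properties of the plug-in estimator: its variance is small, and its bias is the Laplace transform of a density with a simple envelope.
It would be useful to know which other divergences used in privacy accounting share the second property.

\end{document}
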